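# Weak type, averaging operators, and the Diening–Hästö conjecture in variable Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p_-\le p_+<\infty$. We prove that the weak type inequality for the Hardy–Littlewood maximal operator $M$ on $L^{p(\cdot)}(\mathbb R^n)$ implies the strong type inequality. We disprove both implications of the Diening–Hästö conjecture on weighted variable Lebesgue spaces, in every dimension. We also show that Diening's averaging criterion holds for all weights when $n\ge2$, and we find the exact extra condition needed when $n=1$.

## 1. Introduction

Throughout, $p$ is measurable on $\mathbb R^n$, $1<p_-\le p_+<\infty$, and $\theta=1/p$. A weight is a function $w>0$ with $w^p,w^{-p'}\in L^1_{\rm loc}$. The spaces $X=L^{p(\cdot)}_w$ and $X'=L^{p'(\cdot)}_{1/w}$ carry the Luxemburg norms $\|\cdot\|$ and $\|\cdot\|'$ of the modulars
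$$\rho(f)=\int|fw|^{p(x)}dx,\qquad \rho'(g)=\int|g/w|^{p'(x)}dx .$$
Write $\langle f\rangle_E$ for the mean of $f$ over $E$, and $T_{\mathcal F}f=\sum_{E\in\mathcal F}\langle f\rangle_E\chi_E$. Each of the following properties implies the next (see [N]).

- *Strong type:* $M$ is bounded on $X$.
- *Condition* (A): the operators $T_{\mathcal F}$ are bounded on $X$, uniformly over all families $\mathcal F$ of disjoint cubes.
- *Weak type:* $\|t\chi_{\{Mf>t\}}\|\le C\|f\|$ for all $t>0$ and $f\in X$.
- $w\in A_{p(\cdot)}$: $\|\chi_Q\|\,\|\chi_Q\|'\le C|Q|$ for all cubes $Q$.

### The weak type problem

Let $w=1$. Diening [D] proved that (A) is equivalent to strong type. The condition $1\in A_{p(\cdot)}$ is strictly weaker [DHHR, Theorem 5.3.4].

To my knowledge, weak type was known to imply strong type only under extra hypotheses that make $1\in A_{p(\cdot)}$ itself sufficient. Examples are constancy of $p$ outside a ball [Ko] and Nekvinda's decay condition [CF, Theorem 4.52]. Lerner [L1] characterized weak type for radially decreasing $p$. The recent criteria in [L3, GOR, L5] concern strong type. We remove all extra hypotheses.

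**Theorem 1.** *If $M$ is of weak type on $L^{p(\cdot)}(\mathbb R^n)$, then $M$ is bounded on $L^{p(\cdot)}(\mathbb R^n)$.*

### The Diening–Hästö conjecture

For globally log-Hölder continuous $p$, the operator $M$ is bounded on $L^{p(\cdot)}_w$ if and only if $w\in A_{p(\cdot)}$ [CDH, CFN]. The conjecture of Diening and Hästö (see [DH, CFN]), stated with weights as multipliers, is that for general $p$,
$$M\text{ is bounded on }L^{p(\cdot)}_w\iff M\text{ is bounded on }L^{p(\cdot)}\text{ and }w\in A_{p(\cdot)} .$$

**Theorem 2.** *Let $n\ge1$.*

(a) *There are a Lipschitz exponent $p$ and a weight $w\in A_{p(\cdot)}$ such that $M$ is bounded on $L^{p(\cdot)}$ but is not even of weak type on $L^{p(\cdot)}_w$. Given any nondecreasing unbounded $\omega\ge1$, one can arrange that $|p(x)-2|\le C\omega(|x|)/\log(e+|x|)$.*

(b) *There are $p$ and $w$ such that $M$ is bounded on $L^{p(\cdot)}_w$ but not on $L^{p(\cdot)}$. Moreover, $1\notin A_{p(\cdot)}$ and $w^{p(\cdot)}\notin A_\infty$.*

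### The weighted averaging criterion

Lerner asked whether Diening's criterion holds with weights (see [L2, N]). He recently proved its main consequence, the equivalence of the bounds on $X$ and $X'$ [L4].

Gonçalves, Oikari and Roberts [GOR] characterized boundedness on $X$ by $w\in A_{p(\cdot)}$ together with the existence of a positive $h\in L^1$ with $w^{-1}h^{1/p},\,wh^{1/p'}\in A_1$. They also showed by an example that (A) is not sufficient in general. We prove that this failure can occur only on the line, and we describe it exactly.

For $n=1$, put
$$I_j^+(z)=[z+2^j,z+2^{j+1}],\qquad I_j^-(z)=[z-2^{j+1},z-2^j],\qquad J_j(z)=\big|\langle\theta\rangle_{I_j^+(z)}-\langle\theta\rangle_{I_j^-(z)}\big| .$$
The following condition does not involve the weight:
$$\sup_{z\in\mathbb R}\sum_{j\in\mathbb Z}e^{-\kappa/J_j(z)}<\infty\quad\text{for some }\kappa>0. \tag{J}$$
Terms with $J_j(z)=0$ are read as zero.

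**Theorem 3.** *If $n\ge2$, then $M$ is bounded on $L^{p(\cdot)}_w(\mathbb R^n)$ if and only if* (A) *holds. If $n=1$, it is bounded if and only if* (A) *and* (J) *hold. Condition* (J) *holds whenever $1\in A_{p(\cdot)}$.*

### Method

We use the idea behind Karlovich's duality theorem [K, Section 5], which comes from Lerner [L2] and Diening [D]. A stopping time argument gives a reverse Hölder inequality on average over a disjoint family of cubes. Hölder's inequality turns the extra integrability into a gain in the error terms, which makes them summable.

We add two ingredients. For Theorem 1, we show that the stopping time argument tolerates a logarithmic loss. For Theorem 3, we pierce all bad cubes by a finite set and then go around its points.

The functional $G_s$ below is a weighted, higher-integrability version of the functional $\Phi_Q$ of [L5]. For $s=1$ it is also close to the admissible pairs of [GOR].

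## 2. A local functional

Cubes are closed and axis-parallel, "disjoint" means disjoint up to null sets, and $|x|$ is the maximum norm. Constants $C,c>0$ never depend on the cubes, families, or parameters $N,\lambda,\mu$ under consideration.

Let $q=\max\{p_+,(p_-)'\}$. We use the following standard facts [DHHR, Section 3.2], and their analogues for $X'$:
$$\min\{\|f\|,\|f\|^q\}\le\rho(f)\le\max\{\|f\|,\|f\|^q\},\qquad \tfrac12\|f\|\le\sup_{\|g\|'\le1}\int|fg|\le2\|f\| .$$

Put
$$\Psi(y)=\max\{p(x)y,-p'(x)y\},\qquad h_\lambda=\log w-\theta\log\lambda\quad(\lambda>0).$$
For each $x$, the function $\Psi$ is subadditive and positively homogeneous, and $|y|\le\Psi(y)\le q|y|$. For a bounded set $E$ of positive measure and $s\ge1$, define
$$G_s(E,\lambda)=\inf_{\xi\in\mathbb R}\big\langle e^{s\Psi(h_\lambda-\xi)}\big\rangle_E,\qquad \Gamma_s(E,m)=G_s(E,m/|E|).$$
When finite, the infimum is attained, by continuity and coercivity in $\xi$. If $w=1$, then $G_s(E,1)=1$.

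With $t=e^{-\xi}$ we have
$$e^{\Psi(h_\lambda-\xi)}=\lambda^{-1}\max\big\{(tw)^p,(\lambda/(tw))^{p'}\big\}. \tag{1}$$
Hence, if $t,\tau>0$, $B\ge1$ and $t\tau\ge\lambda/B$, then
$$G_s(E,\lambda)\le\big\langle((tw)^p/\lambda)^s\big\rangle_E+B^{qs}\big\langle((\tau/w)^{p'}/\lambda)^s\big\rangle_E. \tag{2}$$

**Lemma 4.**

(a) *$G_s$ is nondecreasing in $s$, and $G_s(E,\lambda')\le e^{sq|\log(\lambda'/\lambda)|}G_s(E,\lambda)$.*

(b) *If $\lambda$ lies between $\lambda_0$ and $\lambda_1$, then $G_s(E,\lambda)\le\max_iG_s(E,\lambda_i)$.*

(c) *If $\varepsilon>0$ and $\tilde s=s(1+(1+q)\varepsilon)$, then $G_s(E,\lambda_1^{1+\varepsilon}\lambda_0^{-\varepsilon})\le\max_iG_{\tilde s}(E,\lambda_i)$.*

(d) *Let $F,F'\subset E$ have measure at least $|E|/b$. If $\langle e^{s\Psi(h_\lambda-\xi)}\rangle_E\le K$, then $|\langle h_\lambda\rangle_F-\xi|\le b\log K$. If $G_1(E,\lambda_i)\le K$ for $i=0,1$, then*
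$$|\langle\theta\rangle_F-\langle\theta\rangle_{F'}|\,|\log(\lambda_1/\lambda_0)|\le4b\log K .$$

(e) *$w\in A_{p(\cdot)}$ if and only if $\sup_Q\Gamma_1(Q,1)<\infty$.*

*Proof.* Part (a) follows from the properties of $\Psi$ and $0<\theta<1$. Part (b) follows from convexity of $\Psi$ and Hölder's inequality.

For (c), take minimizers $\xi_i$ for $G_{\tilde s}(E,\lambda_i)$. Put $\xi=(1+\varepsilon)\xi_1-\varepsilon\xi_0$ and $\lambda=\lambda_1^{1+\varepsilon}\lambda_0^{-\varepsilon}$. Then
$$\Psi(h_\lambda-\xi)\le(1+\varepsilon)\Psi(h_{\lambda_1}-\xi_1)+q\varepsilon\Psi(h_{\lambda_0}-\xi_0),$$
and Hölder's inequality applies.

For (d), Jensen's inequality gives $\langle|h_\lambda-\xi|\rangle_E\le\log K$, which proves the first assertion. The second follows because $h_{\lambda_0}-h_{\lambda_1}=\theta\log(\lambda_1/\lambda_0)$.

For (e), if $w\in A_{p(\cdot)}$, use (2) with $t=1/\|\chi_Q\|$ and $\tau=1/\|\chi_Q\|'$. Conversely, if $\Gamma_1(Q,1)\le K$, then (1) gives $t$ with $\|t\chi_Q\|\le K$ and $\|(t|Q|)^{-1}\chi_Q\|'\le K$. ∎

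If $\Gamma_s(Q,1)\le K$, define the error term
$$\beta_{s,K}(Q)=\inf\{m\in(0,1]:\Gamma_s(Q,m)\le K\}.$$
By (a) and (b), $\Gamma_s(Q,m)\le K$ for every positive $m\in[\beta_{s,K}(Q),1]$.

**Lemma 5.** *Let $s\ge1$, $r=1+(1-1/s)/q$, and $\Gamma_s(Q,1)\le K$. Let $f,g\ge0$, and suppose that $H=(fw)^p+(g/w)^{p'}$ satisfies $\int H\le1$. Then*
$$|Q|\langle f\rangle_Q\langle g\rangle_Q\le(1+K)^2\big(|Q|\langle H^{1/r}\rangle_Q^r+\beta_{s,K}(Q)\big).$$

*Proof.* Let $m\le1$ be the larger of the two summands in the last parentheses. We may assume $m>0$. Put $\lambda=m/|Q|$, take a minimizer $\xi$ for $G_s(Q,\lambda)$, and set
$$U=\max\{(H/\lambda)^{1/r},e^{s\Psi(h_\lambda-\xi)}\}.$$
Then $U\ge1$ and $\langle U\rangle_Q\le1+K$. Since $\theta$ and $1-\theta$ are at least $1/q$,
$$e^\xi f\le(H/\lambda)^\theta e^{\xi-h_\lambda}\le U^{r\theta+(1-\theta)/s}\le U,$$
$$e^{-\xi}g/\lambda\le(H/\lambda)^{1-\theta}e^{h_\lambda-\xi}\le U^{r(1-\theta)+\theta/s}\le U .$$
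Average both inequalities over $Q$ and multiply. ∎

## 3. The stopping time argument

Let $\mathcal F$ be a finite disjoint family of cubes, and let $u=\sum_{Q\in\mathcal F}t_Q\chi_Q$, with $t_Q>0$ and $\rho(u)\le1$. Put $v=(uw)^p$ and choose numbers $\lambda_Q\ge\langle v\rangle_Q$. Let $\Delta=2^{n+1}$.

For $k\ge1$, let $\mathcal P_k$ consist of the maximal dyadic subcubes $P$ of the cubes $Q\in\mathcal F$ for which $\langle v\rangle_P>\Delta^k\lambda_Q$. Put $\Omega_k=\bigcup\mathcal P_k$ and $\Omega_0=\bigcup\mathcal F$. By maximality, for $P\in\mathcal P_k$ with $P\subset Q$,
$$\Delta^k\lambda_Q<\langle v\rangle_P\le2^n\Delta^k\lambda_Q,\qquad |P\cap\Omega_{k+1}|\le|P|/2. \tag{3}$$
Set $a_k=\|u\chi_{\Omega_k}\|\le1$. The case $\delta=0$ of the next lemma is the argument of [K, Lemma 5.1].

**Lemma 6.** *Let $\delta\in\{0,1\}$. Suppose that, whenever $k\ge1$ and $a_k>0$,*
$$a_k\le C_0\log^\delta(e/a_k)\,\|u\chi_{\Omega_k\setminus\Omega_{k+1}}\|. \tag{4}$$
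*Then, for $s\ge1$, with $C,c$ depending only on $C_0$ and $q$,*
$$\sum_{Q\in\mathcal F}\lambda_Q|Q|\,\langle(v/\lambda_Q)^s\rangle_Q\le C\sum_{k\ge0:\ \Omega_k\ne\emptyset}\Delta^{(k+1)(s-1)}\exp\big(-ck^{1/(1+\delta q)}\big). \tag{5}$$
*The same holds in $X'$, with $v=(u/w)^{p'}$.*

*Proof.* Put $y_k=\log(e/a_k)$. The function $u\chi_{\Omega_k}/a_k$ has modular $1$. By (4), its restriction to $\Omega_k\setminus\Omega_{k+1}$ has modular at least $(C_0y_k^\delta)^{-q}$. Therefore
$$(a_{k+1}/a_k)^q\le1-(C_0y_k^\delta)^{-q}.$$
Thus $y_{k+1}\ge y_k+cy_k^{-\delta q}$, and so $y_{k+1}^{1+\delta q}\ge y_k^{1+\delta q}+c$. It follows that
$$\int_{\Omega_k}v\le a_k\le C\exp\big(-ck^{1/(1+\delta q)}\big).$$
Finally, $v\le\Delta^{k+1}\lambda_Q$ a.e. on $Q\setminus\Omega_{k+1}$. Summing over the sets $\Omega_k\setminus\Omega_{k+1}$ gives (5). ∎

## 4. Proof of Theorem 3

We pass through a packing condition.

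> **(P)** There are $s>1$ and $K$ such that, for every $N\ge1$, any $N$ disjoint cubes include one with $\Gamma_s(Q,1/N)\le K$.

**Lemma 7.** (a) *Let $\mathcal F$ consist of $N$ disjoint bounded sets of positive measure. If $\|T_{\mathcal F}\|_{X\to X}\le B$, then $\Gamma_1(E,1/N)\le1+B^q$ for some $E\in\mathcal F$.*

(b) *Condition* (A) *implies* (P).

*Proof.* (a) For $E\in\mathcal F$, choose $\tau_E$ with $\rho'(\tau_E\chi_E)=1/N$. The function
$$f=\sum_E\tau_E^{-1}(\tau_E/w)^{p'}\chi_E$$
satisfies $\rho(f)=1$ and $\langle f\rangle_E=(N|E|\tau_E)^{-1}$. Put $t_E=\langle f\rangle_E/B$. Then $\sum_E\rho(t_E\chi_E)=\rho(T_{\mathcal F}f/B)\le1$. Choose $E$ with $\rho(t_E\chi_E)\le1/N$ and apply (2).

(b) Let $\mathcal F$ consist of $N$ disjoint cubes, and keep this notation. The subfamily $\mathcal F'$ on which $\rho(t_Q\chi_Q)\le2/N$ has at least $N/2$ members. Apply Section 3 to $\mathcal F'$ with $\lambda_Q=2/(N|Q|)$, once for $u=\sum t_Q\chi_Q$ in $X$ and once for $u=\sum\tau_Q\chi_Q$ in $X'$.

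By (3),
$$u\chi_{\Omega_k}\le2T_{\mathcal P_k}(u\chi_{\Omega_k\setminus\Omega_{k+1}}).$$
Averaging operators are self-adjoint, so (A) also holds on $X'$. Thus (4) holds with $\delta=0$ in both cases.

Choose $s>1$ so close to $1$ that the full series in (5) converges. Then (2) gives $\sum_{Q\in\mathcal F'}N^{-1}\Gamma_s(Q,1/N)\le C$, which proves (P). ∎

**Proposition 8.** *Assume* (P). *If $n=1$, assume also* (J). *Then $M$ is bounded on $X$.*

*Proof.* Let $s,K$ be as in (P). The case $N=1$ gives $\Gamma_s(Q,1)\le K$ for all cubes. Fix $1<s_2<s_1<s$, and define $\varepsilon>0$ by $s_1=s_2(1+(1+q)\varepsilon)$.

Let $\mathcal D$ be a dyadic grid. We first prove that there is $K_1\ge K$ with
$$\#\{Q\in\mathcal D:\Gamma_{s_1}(Q,1/N)>K_1\}\le CN^{1+\varepsilon/2}\qquad(N\ge2). \tag{6}$$

*Step 1: piercing.* Call a cube, dyadic or not, *bad* if $\Gamma_s(Q,1/N)>K$. We claim that some set $Z$ of at most $2^nN$ points meets every bad cube.

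For a finite family of bad cubes, use the classical greedy argument. Select a smallest cube, delete all cubes meeting it, and repeat. Each deleted cube contains a vertex of a selected cube. By (P), fewer than $N$ cubes are selected, so their vertices suffice.

For the whole family, consider the compact space $(\mathbb R^n\cup\{\infty\})^{2^nN}$. The tuples with an entry in a given bad cube form a closed set. These sets have the finite intersection property, and the claim follows.

*Step 2: crowded cubes.* Put $\eta=\frac14N^{-D}$, where $D=2qs_1/(1-s_1/s)$. Call $Q\in\mathcal D$, of side $\ell$, *crowded* if $Z\cap7Q$ contains two points at distance greater than $\eta\ell$. We show that there are at most $CN\log N$ crowded cubes.

Order $Z$ as $z_1,z_2,\dots$, with each $z_j$ as far as possible from its predecessors. Let $r_j$ be this distance, with $r_1=\infty$. The $r_j$ are nonincreasing, and every point of $Z$ lies within $\eta\ell/2$ of $Z'=\{z_j:r_j>\eta\ell/2\}$.

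If $Q$ is crowded, then $Z'\cap8Q$ therefore contains two points $z_i,z_j$ with $i<j$. Hence
$$z_j\in8Q,\qquad\eta\ell/2<r_j\le8\ell .$$
For each $j$ this allows $O(\log N)$ side lengths, and $O(1)$ cubes of each length.

*Step 3: the other cubes.* Let $Q\in\mathcal D$ have side $\ell$ and not be crowded. If $Q\cap Z=\emptyset$, then $\Gamma_{s_1}(Q,1/N)\le K$. Otherwise take $z\in Q\cap Z$, and define
$$R=\{|x-z|\le3\ell\},\qquad W=\{|x-z|<2\eta\ell\},$$
$$P_i^\pm=\{x:\ 2\eta\ell\le\pm(x_i-z_i)\le2\eta\ell+2\ell,\quad|x_k-z_k|\le\ell\text{ for }k\ne i\}.$$
Here subscripts on $x,z$ denote coordinates. The $2n$ cubes $P_i^\pm$ have side $2\ell$, lie in $R\subset7Q$, and cover $Q\setminus W$. They miss $Z$, so they are not bad.

Write $h^0=h_{1/|Q|}$ and $h=h_{1/(N|Q|)}=h^0+\theta\log N$. By Lemma 4(a), there are numbers $\xi_i^\pm$ and $\xi_0$ with
$$\big\langle e^{s\Psi(h-\xi_i^\pm)}\big\rangle_{P_i^\pm}\le C,\qquad\big\langle e^{s\Psi(h^0-\xi_0)}\big\rangle_R\le C. \tag{7}$$
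Put $\xi=\xi_1^+$. We need
$$|\xi_i^\pm-\xi|\le C\quad\text{for all }i\text{ and both signs}. \tag{8}$$

Suppose $n\ge2$. For $i\ne k$, each of $P_i^\pm$ meets each of $P_k^\pm$ in a set of measure at least $|Q|/4$. Comparing with the mean of $h$ on these intersections, Lemma 4(d) gives (8).

Suppose $n=1$, and write $\ell=2^{j+1}$. Then $I_j^\pm(z)\subset P_1^\pm$, so (7) and Lemma 4(d) give
$$|\xi_1^+-\xi_1^-|\le C+J_j(z)\log N .$$
By (J), for each $z$ there are at most $CN^{\varepsilon/2}$ integers $j$ with $J_j(z)\log N>2\kappa/\varepsilon$. Thus (8) holds after we discard at most $CN^{1+\varepsilon/2}$ further intervals $Q$.

By (7) and (8), $\int_{Q\setminus W}e^{s_1\Psi(h-\xi)}\le C|Q|$. To treat $W$, compare means over $P_1^+$ to obtain $|\xi-\xi_0|\le C+\log N$. Hence
$$\Psi(h-\xi)\le\Psi(h^0-\xi_0)+C+2q\log N .$$
Hölder's inequality, (7), and the choice of $\eta$ now give
$$\frac1{|Q|}\int_We^{s_1\Psi(h-\xi)}\le CN^{2qs_1}\eta^{n(1-s_1/s)}\le C .$$
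This proves (6).

*Step 4: summation.* Put $\beta=\beta_{s_2,K_1}$. If $\Gamma_{s_1}(Q,2^{-k})\le K_1$, then Lemma 4(c), with $\lambda_0=1/|Q|$, gives $\beta(Q)\le2^{-k(1+\varepsilon)}$. By (6),
$$\#\{Q\in\mathcal D:\beta(Q)>2^{-k(1+\varepsilon)}\}\le C2^{k(1+\varepsilon/2)}\qquad(k\ge1).$$
Since $\beta\le1$, we conclude that $\sum_{Q\in\mathcal D}\beta(Q)\le C$.

Let $\mathcal S\subset\mathcal D$ be sparse, meaning that there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. Let $f,g\ge0$ satisfy $\|f\|,\|g\|'\le1/2$. Lemma 5, applied with $s_2$, has $r>1$. The classical maximal theorem therefore gives
$$\sum_{Q\in\mathcal S}|Q|\langle f\rangle_Q\langle g\rangle_Q\le C\int M(H^{1/r})^r+C\sum_{Q\in\mathcal D}\beta(Q)\le C .$$

For bounded, compactly supported $f\ge0$, the function $Mf$ is at most a dimensional constant times a sum of $3^n$ functions $\sum_{Q\in\mathcal S}\langle f\rangle_Q\chi_Q$, each with $\mathcal S$ sparse in some dyadic grid [L2, Lemmas 2.3 and 2.6]. Duality and monotone convergence finish the proof. ∎

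**Proof of Theorem 3.** Sufficiency follows from Lemma 7(b) and Proposition 8. Condition (A) is necessary because $|T_{\mathcal F}f|\le Mf$.

Let $n=1$, let $M$ be bounded, and fix $z$. The sets $E_j=I_j^+(z)\cup I_j^-(z)$ are disjoint, and their averaging operators are dominated by $2M$. By Lemma 7(a), there is $K$ such that $\Gamma_1(E_j,1)\le K$ for all $j$, and $\Gamma_1(E_j,1/N)\le K$ with fewer than $N$ exceptions.

By Lemma 4(d), $J_j(z)\le C_1/\log N$ with fewer than $N$ exceptions, for every $N\ge2$. Comparison with $\sum N^{-2}$ gives (J) with $\kappa=2C_1$.

Finally, suppose $1\in A_{p(\cdot)}$. Apply Lemma 4(d),(e) with $w=1$, $E=[z-2^{j+1},z+2^{j+1}]$, $\lambda_0=1$ and $\lambda_1=1/|E|$. This gives $|j+2|\,J_j(z)\le C$, which implies (J). ∎

**Remark.** Here is a simple instance of the failure established in [GOR]. On the line, take $(p,w)=(2,1)$ for $x<0$ and $(p,w)=(3,x^{1/6})$ for $x>0$. Condition (A) holds on each half-line by the classical weighted theory. A disjoint family has at most one interval $I$ with $0$ in its interior, and $\|\chi_I\|\approx\|\chi_I\|'\approx|I|^{1/2}$ for it. So (A) holds, while (J) fails at $z=0$.

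## 5. Proof of Theorem 1

Let $w=1$, and let $B\ge1$ be a weak type constant. For $f\ge0$ and any countable family $\mathcal P$ of cubes,
$$\langle f\rangle_P\ge t\text{ for all }P\in\mathcal P\quad\Longrightarrow\quad\|t\chi_{\bigcup\mathcal P}\|\le B\|f\|. \tag{9}$$
Taking a single cube and using Lemma 7(a), we get $\Gamma_1(Q,1)\le1+B^q$ for all $Q$. In particular $1\in A_{p(\cdot)}$. By Theorem 3, it suffices to prove (A).

Put $\alpha=1/(1+q)$. For $0<\lambda\le1$, write
$$L=\log(e/\lambda),\qquad\varepsilon(\lambda)=c_0L^{\alpha-1},\qquad\lambda^*=\lambda^{1+\varepsilon(\lambda)},$$
where the small constant $c_0\in(0,\alpha]$ is fixed below. The map $\lambda\mapsto\lambda^*$ is an increasing bijection of $(0,1]$, because $y+c_0y(1+y)^{\alpha-1}$ increases for $y\ge0$.

For a cube $Q$, define $\tau_Q=\tau_Q(\lambda)$ by $\langle\tau_Q^{p'}\rangle_Q=\lambda$. Then $\lambda\le\tau_Q\le1$.

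**Lemma 9.** *There are $c_0$ and $K$ with the following property. Let $0<\lambda\le1$, and let $\mathcal F$ be a finite disjoint family of cubes such that*
$$\tfrac12\le\lambda\sum_{Q\in\mathcal F}|Q|\le1,\qquad\max_{\mathcal F}\tau_Q\le2\min_{\mathcal F}\tau_Q .$$
*Then $G_1(Q,\lambda^*)\le K$ for some $Q\in\mathcal F$.*

*Proof.* Let $\tau=\min\tau_Q$ and $E=\bigcup\mathcal F$. Then $2^{-q}\lambda\le\langle\tau^{p'}\rangle_Q\le\lambda$ for $Q\in\mathcal F$. Thus
$$\rho(\tau^{p'-1}\chi_E)=\rho'(\tau\chi_E)\le1,\qquad\langle\tau^{p'-1}\rangle_Q\ge2^{-q}\lambda/\tau .$$
By (9), the number $t=2^{-q}\lambda/(B\tau)\le1$ satisfies $\rho(t\chi_E)\le1$.

Discard the cubes with $\langle t^p\rangle_Q>4\lambda$. Their total measure is at most $1/(4\lambda)$. The union $E'$ of the remaining family $\mathcal F'$ therefore has measure at least $1/(4\lambda)$.

Apply Section 3 to $\mathcal F'$ with $\lambda_Q=4\lambda$, once for $u=t\chi_{E'}$ in $X$ and once for $u=\tau\chi_{E'}$ in $X'$. We check (4) with $\delta=1$ in both cases.

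In $X$, the function $t\chi_{\Omega_k\setminus\Omega_{k+1}}$ has mean at least $t/2$ on every $P\in\mathcal P_k$. Hence (9) gives (4), even without the logarithm.

In $X'$, we have $v=\tau^{p'}$ on $E'$ and $a_k=\|\tau\chi_{\Omega_k}\|'$. Put
$$f=(\tau/a_k)^{p'-1}\chi_{\Omega_k}.$$
Then $\rho(f)=1$ and $\tau\int f=a_k$. Also $v/\tau\le f\le a_k^{-q}v/\tau$ on $\Omega_k$.

Since all the $\lambda_Q$ are equal, (3) shows that the means $\langle f\rangle_P$, $P\in\mathcal P_k$, differ by a factor of at most $2^na_k^{-q}$. Divide $\mathcal P_k$ into at most $C\log(e/a_k)$ groups, in each of which these means differ by a factor of at most $2$. Applying (9) to each group gives
$$\|T_{\mathcal P_k}f\|\le C\log(e/a_k).$$
By (3) and Hölder's inequality,
$$a_k=\tau\int T_{\mathcal P_k}f\le2\int_{\Omega_k\setminus\Omega_{k+1}}\tau\,T_{\mathcal P_k}f\le C\log(e/a_k)\,\|\tau\chi_{\Omega_k\setminus\Omega_{k+1}}\|' .$$
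This is (4).

In both cases $v\le1$, so $\Omega_k$ is empty for $k>L$. Put $s=1+(1+q)\varepsilon(\lambda)\le2$. For $k\le L$,
$$(s-1)k\le(1+q)c_0k^\alpha .$$
Choose $c_0$ so small that the right side of (5) is at most $C\sum_k\exp(-ck^\alpha/2)$, uniformly in $\lambda$. Since $t\tau=\lambda/(2^qB)$, inequality (2) yields
$$\sum_{Q\in\mathcal F'}\lambda|Q|\,G_s(Q,\lambda)\le C .$$
As $\lambda|E'|\ge1/4$, some $Q\in\mathcal F'$ has $G_s(Q,\lambda)\le4C$. Since $G_s(Q,1)=1$, Lemma 4(c) with $\lambda_0=1$ gives $G_1(Q,\lambda^*)\le4C$. ∎

**Proof of Theorem 1.** Enlarge $K$ so that $K\ge1+B^q$, and put $\beta=\beta_{1,K}$. Let $\mathcal F$ be any finite disjoint family of cubes. For $\mu>0$, set
$$\mathcal F_\mu=\{Q\in\mathcal F:\mu|Q|<\beta(Q)\},\qquad V(\mu)=\sum_{Q\in\mathcal F_\mu}|Q| .$$
Then $\sum_{Q\in\mathcal F}\beta(Q)=\int_0^\infty V(\mu)\,d\mu$. Each $Q\in\mathcal F_\mu$ satisfies $\mu|Q|<1$ and $G_1(Q,\mu)>K$.

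If $\mu\ge1$, then $\mathcal F_\mu$ is empty, by Lemma 4(b) with endpoints $1$ and $1/|Q|$.

Let $\mu=\lambda^*<1$. Every $Q\in\mathcal F_\mu$ has $|Q|\le1/\lambda$. Otherwise we could apply Lemma 9 to $\{Q\}$ at the level $\nu=1/|Q|<\lambda$ and get $G_1(Q,\nu^*)\le K$. Since $\nu^*<\mu<1$, Lemma 4(b) would give $G_1(Q,\mu)\le K$, a contradiction.

Divide $\mathcal F_\mu$ into at most $2L$ classes according to the dyadic size of $\tau_Q(\lambda)\in[\lambda,1]$. Suppose a class had total measure greater than $1/\lambda$. It would contain a subfamily of total measure between $1/(2\lambda)$ and $1/\lambda$: take one cube of measure at least $1/(2\lambda)$ if there is one, and otherwise add cubes one at a time. This contradicts Lemma 9. Therefore
$$V(\mu)\le\frac{2L}\lambda=\frac{2L\lambda^{\varepsilon(\lambda)}}\mu\le\frac{CLe^{-c_0L^\alpha}}\mu .$$
Since $L\le\log(e/\mu)\le2L$,
$$\sum_{Q\in\mathcal F}\beta(Q)\le C\int_0^1\log(e/\mu)\,e^{-c\log^\alpha(e/\mu)}\,\frac{d\mu}\mu\le C .$$

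For $f,g\ge0$ with $\|f\|,\|g\|'\le1/2$, Lemma 5 with $s=r=1$ now gives
$$\int g\,T_{\mathcal F}f\le C\Big(\int H+\sum_{Q\in\mathcal F}\beta(Q)\Big)\le C .$$
Duality and monotone convergence give (A). ∎

## 6. Proof of Theorem 2

We use the classical fact that $|x|^{-\gamma}\in A_1$ for $0\le\gamma<n$. The $A_1$ constant does not increase under maxima or minima with constants. Thus every translate $V$ of such a truncation satisfies
$$\langle V\rangle_Q\le C_{n,\gamma}\inf_QV. \tag{10}$$
The same holds for $V=(e+|x|)^{-\gamma}$, which is comparable to a truncation.

In both examples we verify (P) by declaring some cubes *exceptional for $N$* and proving three statements:

1. All other cubes satisfy $\Gamma_2(Q,1/N)\le C$.
2. A disjoint family of exceptional cubes has $o(N)$ members, uniformly in the family.
3. No cube is exceptional for $N=1$.

The first two give (P) for large $N$. The remaining $N$ follow from the case $N=1$ and Lemma 4(a). Below, $\ell$ is the side length of $Q$.

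### 6.1. Part (a)

Let $a=1/10$ and $\gamma=(n-a)/2$. For $j\ge16$, put
$$x_j=j^2e_1,\qquad Q_j=\{|x-x_j|\le1\},\qquad L_j=\min\{\log\log j,\omega(j)\},$$
$$b_j(x)=\min\{L_j,\log^+(1/|x-x_j|)\}.$$
Define
$$\frac1p=\theta=\frac12+a\sum_j\frac{b_j}{\log j},\qquad w=\exp\Big(\gamma\sum_jb_j\Big).$$

The function $b_j$ is supported in $Q_j$ and has Lipschitz constant $e^{L_j}\le\log j$. So $\theta$ and $p$ are Lipschitz, $5/3\le p\le2$, and $p-2$ has the stated decay.

We record three facts. For $y\ge0$ we have $\Psi(y)\le2y$. A cube with $\ell\le1$ meets at most one $Q_j$, and $\theta\log|Q|$ has bounded oscillation on it. A cube with $\ell>1$ meets at most $C|Q|^{1/2}$ of the $Q_j$.

**$M$ is bounded on $L^{p(\cdot)}$.** For the weight $1$, the relevant function is $h=\theta\log(N|Q|)$. Call $Q$ exceptional if $\ell\ge1/\log(eN)$ and $Q$ meets some $Q_j$ with $j\le\sqrt N$.

Such a cube contains a subcube of side $1/\log(eN)$ lying in $2Q_j$. Hence a disjoint family of exceptional cubes has at most $C\sqrt N\log^n(eN)$ members. There are none for $N=1$.

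Let $Q$ be nonexceptional.

- If $\ell<1/\log(eN)$, then $h$ has bounded oscillation on $Q$.
- If $1/\log(eN)\le\ell\le1$, then either $h$ is constant on $Q$, or $Q$ meets one $Q_j$, with $j>\sqrt N$. In the latter case $h=\mathrm{const}+a'b_j+O(1)$ on $Q$, where $0\le a'\le2a$. Since $8a<n$, (10) gives
$$\Gamma_2(Q,1/N)\le C\big\langle e^{8a(b_j-\inf_Qb_j)}\big\rangle_Q\le C .$$
- If $\ell>1$, take $\xi=\frac12\log(N|Q|)$. Then $h=\xi$ off the cubes $Q_j$, while $0\le h-\xi\le a\log|Q|+2ab_j$ on $Q\cap Q_j$. Thus
$$\Gamma_2(Q,1/N)\le1+C|Q|^{4a-1/2}\le C .$$

This proves (P) for the weight $1$. Its case $N=1$ gives $1\in A_{p(\cdot)}$, and hence (J) when $n=1$. Proposition 8 applies.

**$w\in A_{p(\cdot)}$.** For the weight $w$ we have $h_{1/|Q|}=\gamma\sum_jb_j+\theta\log|Q|$. Since $2\gamma<n$, (10) gives $\Gamma_1(Q,1)\le C$ when $\ell\le1$. When $\ell>1$, the choice $\xi=\frac12\log|Q|$ gives
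$$\Gamma_1(Q,1)\le1+C|Q|^{2a-1/2}\le C .$$
Now apply Lemma 4(e).

**Weak type fails on $L^{p(\cdot)}_w$.** For large $N$, let
$$t=N^{-1/2},\qquad E=\bigcup_{N<j\le2N}\{\tfrac12\le|x-x_j|\le1\},\qquad F=\bigcup_{N<j\le2N}Q_j .$$
Then $M(t\chi_E)\ge t/2$ on $F$. On $Q_j$,
$$(tw)^p=N^{-1}\exp\Big(p\,b_j\Big(\gamma+a\frac{\log N}{\log j}\Big)\Big).$$
Since $b_j\le\log2$ on $E$, we have $\rho(t\chi_E)\le C$.

As $N\to\infty$, the coefficient $p(\gamma+a\log N/\log j)$ tends to $2(\gamma+a)=n+a$, uniformly on $F$. Also $b_j=L_j$ on a set of measure $2^ne^{-nL_j}$. So, for large $N$,
$$\rho(t\chi_F)\ge\min_{j>N}e^{aL_j/2}\longrightarrow\infty .$$
Thus weak type fails. ∎

### 6.2. Part (b)

Now let $a=1/20$ and $d(x)=e+|x|$. Define
$$\psi=a\sin\sqrt{\log d},\qquad\frac1p=\theta=\frac12+\psi,\qquad w=d^{-n\psi}.$$
Then $\Psi(y)\le3|y|$.

**$M$ is bounded on $L^{p(\cdot)}_w$.** For a cube $Q$, put
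$$d_Q=\max_Qd,\qquad u=\log d_Q\ge1,\qquad\sigma=\ell/d_Q\le2,\qquad D(x)=\log(d_Q/d(x)).$$
On $Q$ we have $D\ge0$ and
$$|\psi-a\sin\sqrt u|\le aD/\sqrt u. \tag{11}$$
If $\sigma\le1/2$, then $D\le2\sigma$ on $Q$.

The function $h=h_{1/(N|Q|)}$ equals a constant plus $\psi\cdot(\log(N\sigma^n)+nD)$. By (11), for a suitable $\xi$,
$$|h-\xi|\le aD\Big(n+n|\log\sigma|+\frac{\log N}{\sqrt u}\Big)\quad\text{on }Q. \tag{12}$$

Call $Q$ exceptional if $u<\log^2N$ and $\sigma>1/(2\log(eN))$. Such a cube satisfies $\int_Qd^{-n}\ge\sigma^n$. It lies in the set $\{\log d<\log^2N\}$, over which $d^{-n}$ has integral at most $C\log^2N$. Hence a disjoint family of exceptional cubes has at most $C\log^{n+2}(eN)$ members. There are none for $N=1$.

Let $Q$ be nonexceptional. If $\sigma\le1/2$, then $\sigma\log N/\sqrt u\le1$, so (12) gives $|h-\xi|\le C$. If $\sigma>1/2$, then $u\ge\log^2N$, so $|h-\xi|\le3anD$. In that case (10) gives
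$$\Gamma_2(Q,1/N)\le\big\langle(d_Q/d)^{9n/10}\big\rangle_Q\le C .$$
This proves (P).

These estimates for $D$ also show that $\langle D\rangle_Q\le C\sigma$ for every cube. When $n=1$, apply (11) on $Q=[z-2^{j+1},z+2^{j+1}]$. We have $\sigma\le2^{j+2}$ for $j\le0$ and $u\ge j\log2$ for $j>0$. Hence
$$J_j(z)\le C\sigma/\sqrt u\le C(1+|j|)^{-1/2}.$$
So (J) holds, and Proposition 8 applies in every dimension.

**$1\notin A_{p(\cdot)}$ and $w^p\notin A_\infty$.** For a large integer $k$, let $R=\exp((2\pi k)^2)$ and
$$Q=\{|x|\le4R\},\qquad F=\{R\le|x|\le2R\},\qquad F'=\{3R\le|x|\le4R\}.$$
The sets $F,F'$ occupy fixed proportions of $Q$. On their union,
$$\psi(x)=\frac{a\log(|x|/R)}{4\pi k}+O(k^{-3}),\qquad\psi\ge0 .$$
Thus $\inf_{F'}\psi-\sup_F\psi\ge c/k$, whereas $\log|Q|\ge ck^2$. By Lemma 4(d),(e) for the weight $1$, with $\lambda_0=1$ and $\lambda_1=1/|Q|$, we conclude that $1\notin A_{p(\cdot)}$. In particular, $M$ is unbounded on $L^{p(\cdot)}$.

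Finally, $\log w^p=-n\,\dfrac{\psi}{1/2+\psi}\,\log d$, so
$$\sup_{F'}w^p\le e^{-ck}\inf_Fw^p .$$
Therefore $\int_{F'}w^p\big/\int_Qw^p\to0$ while $|F'|/|Q|$ stays fixed. Hence $w^p\notin A_\infty$. ∎
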